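\documentclass[notitlepage,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\secl}[1]{\noindent\textit{#1}}

\begin{document}

\title{Exact late-time interferometry of the Ising chain quenched across its critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-time signal of many-body Ramsey interferometry in the generalized Gibbs ensemble (GGE) of the transverse-field Ising chain, for every quench across the critical point and any fixed pair of bulk spins. The retarded Green's function is proved to decay exponentially, and its leading amplitude is obtained exactly. After a quench into the paramagnet it oscillates in time, at the energy of the half-occupied mode. After a quench into the ferromagnet it oscillates in space, at the momentum of that mode. In both cases the correlator carries the phase $\ee^{-\ii\pi/4}$, so that response and fluctuations become equal in magnitude. These results prove a recently proposed diagnostic of the post-quench phase and exclude thermal detailed balance at every temperature.
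\end{abstract}
\maketitle

Many-body Ramsey interferometry gives direct access to the retarded Green's functions of a spin system \cite{Knap}. Arzamasovs \textit{et al.} \cite{Source} proposed applying it to the steady state of an Ising chain quenched across its critical point. For two such quenches they found numerically that the signal follows the generalized Gibbs ensemble (GGE) and departs from the thermal one. They also suggested that oscillations of the signal identify a paramagnetic final Hamiltonian, and supported this with the semiclassical theory of dilute quasiparticles \cite{SY,RI}.

The available analytical results do not settle this suggestion. Essler, Evangelisti and Fagotti \cite{EEF} proved that an ensemble describing local static correlations also describes dynamical ones. Their asymptotic formulas, obtained by form-factor resummation, concern quenches within one phase. Granet, Fagotti and Essler \cite{GFE} derived the decay exponent for general quasiparticle distributions, with the amplitude to second order in the density. Further work treats thermal decay rates \cite{CDDK}, the thermal autocorrelation at the critical field \cite{DZ,Hout}, and the constants in the dynamical determinants of continuum gases \cite{GKM,Gamayun}. A quench across the critical point, however, always inverts the population of some modes, so the occupations are never uniformly small. Moreover, the Ramsey signal is the imaginary part of a correlator, and a real leading term would drop out of it. The phase of the amplitude is therefore needed.

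In this Letter we derive the complete leading term for all quenches across the critical point, with an error estimate and without an expansion in the density. We introduce the model and the measured quantity, state the result, and discuss its consequences. The proofs are given in the Appendices.

\secl{Model.} We consider the open chain
\begin{equation}
H=-J\sum_j S^x_jS^x_{j+1}-h\sum_jS^y_j
\label{eq:H}
\end{equation}
on the sites $-\ell\le j\le\ell$, with $S^a_j=\sigma^a_j/2$ and $J,h>0$. We write $g=2h/J$ and measure energies in units of $J/2$. The critical point is $g=1$. The quasiparticle energies $\epsilon_k=(1+g^2-2g\cos k)^{1/2}$ fill the band $[a,b]$, where
\begin{equation}
a=|1-g|,\qquad b=1+g .
\end{equation}
The chain starts in its ground state at a field $g_0>0$ with $(1-g)(1-g_0)<0$. The conserved occupations $n_k$ are given by \cite{BMD,CEF2}
\begin{equation}
1-2n_k=\frac{1+gg_0-(g+g_0)\cos k}{\epsilon_k\,\epsilon^0_k}\equiv\varphi(\epsilon_k),
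\label{eq:phi}
\end{equation}
where $\epsilon^0_k$ is the dispersion at $g_0$. The function $\varphi(\omega)$ is analytic near $[a,b]$, and $\varphi(a)=-1$, $\varphi(b)=1$. It has one zero in the band, which is simple. This zero is the half-occupied mode $\omega_*=\epsilon_{k_*}$, with $0<k_*<\pi$ and
\begin{equation}
\cos k_*=\frac{1+gg_0}{g+g_0},\quad
\omega_*^2=\frac{(g-g_0)(g^2-1)}{g+g_0}.
\label{eq:star}
\end{equation}

\secl{Many-body Ramsey interferometry.} The protocol \cite{Knap,Source} applies a local $\pi/2$ pulse after a waiting time $t_1$ and a global one after a further delay $t$, and then reads out one spin. With suitable pulse phases it returns the retarded function of $S^x$. We study the stationary bulk correlator
\begin{equation}
C_r(t)=\lim_{t_1\to\infty}\lim_{\ell\to\infty}
\langle\sigma^x_0(t_1+t)\,\sigma^x_r(t_1)\rangle .
\label{eq:C}
\end{equation}
The limits exist and give the GGE average, see Ref.~\cite{EEF} and Appendix~\ref{app:fold}. For $t>0$ the Ramsey signal and the symmetrized correlator are
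\begin{align}
G_r(t)&=-\ii\langle[S^x_0(t),S^x_r]\rangle=\tfrac12\,\mathrm{Im}\,C_r(t),\\
K_r(t)&=\langle\{S^x_0(t),S^x_r\}\rangle=\tfrac12\,\mathrm{Re}\,C_r(t).
\end{align}

\secl{Exact late-time Green's functions.} The result is expressed through the function
\begin{equation}
\lambda(s)=\frac1\pi\int_a^b\ln|\varphi(\omega)|\cos(\omega s)\,d\omega
\end{equation}
and the three real constants
\begin{align}
\Gamma&=-\lambda(0)>0,\qquad
\delta=2\int_0^\infty\lambda(s)\sin(\omega_*s)\,ds,\notag\\
Z&=\exp\int_0^\infty\Big[s\lambda(s)^2-\frac{\sin^2(\omega_*s)}{s}\Big]ds .
\label{eq:const}
\end{align}
Both integrals converge as improper integrals.

\textbf{Theorem.} \textit{Fix $g$, $g_0$ and $r$, and let $t\to\infty$. For a quench into the ferromagnet, $g<1<g_0$,}
\begin{align}
C_r(t)&=A\,\ee^{-\ii\pi/4}\ee^{-\Gamma t}\big[\cos(k_*r)+O(t^{-1/2})\big],\notag\\
A&=2Z\,(g^{-2}-1)^{1/4}\,\omega_*/\sin k_* .
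\label{eq:PF}
\end{align}
\textit{For a quench into the paramagnet, $g_0<1<g$,}
\begin{align}
C_r(t)&=A\,\ee^{-\ii\pi/4}\ee^{-\Gamma t}\big[\cos(\omega_*t+\delta)+O(t^{-1/2})\big],\notag\\
A&=2Z\,(g^2-1)^{1/4}.
\label{eq:FP}
\end{align}
\textit{The Ramsey signal $G_r(t)$ is given by the same formulas with $\ee^{-\ii\pi/4}$ replaced by $-1/(2\sqrt2)$.}

The rate $\Gamma$ is the exponent of Ref.~\cite{GFE} with $1-2n_k$ replaced by its modulus. To our knowledge the full laws (\ref{eq:PF}) and (\ref{eq:FP}), including their amplitudes and phase, are new.

The proof folds the chain about one of the two spins. That spin then acts as a rank-one impurity, as in the x-ray edge problem \cite{ND,BC}. The resulting determinant has a symbol that vanishes at $\pm\omega_*$ and is singular at the band edges, so the strong Szeg\H{o} theorem does not apply. We convert it into a series that converges at all times, starting from B\"ottcher's extension \cite{Bottcher} of the Borodin--Okounkov formula \cite{GC,BO}. The zeros of the symbol supply the leading terms, and the band edges supply the corrections.

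\secl{Physical significance of the late-time signal.} First, the theorem proves the diagnostic of Ref.~\cite{Source} for every quench across the critical point. If $g<1$, the signal $G_r(t)$ has a fixed sign at late times whenever $\cos(k_*r)\ne0$, and in particular for $r=0$. If $g>1$, it changes sign infinitely often for every $r$.

Second, the oscillations differ from the semiclassical ones. That theory gives oscillations at the gap $a$, with a prefactor $t^{-1/2}$. In Eq.~(\ref{eq:FP}) there is no power law, and the frequency lies strictly inside the band and depends on the initial field. The sign changes approach the spacing $\pi/\omega_*$. This is also the period of the dynamical quantum phase transitions of the quench \cite{Heyl} and of the transient oscillations of the order parameter \cite{CEF1}. That time scale can thus be measured after all local expectation values have relaxed. In the ferromagnet the semiclassical correlator is positive, whereas Eq.~(\ref{eq:PF}) changes sign with distance. The same wave number appears in the equal-time correlator at large distance \cite{CEF2}. At late times the cosine profile holds down to $r=0$.

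Third, the phase is the same for all these quenches. It gives a relation between response and fluctuations that has no free parameter,
\begin{equation}
G_r(t)=-K_r(t)+O(t^{-1/2}\ee^{-\Gamma t}).
\label{eq:FDR}
\end{equation}
For quenches within the ferromagnet, by contrast, the leading term found in Ref.~\cite{EEF} is real and does not contribute to $G_r$.

Finally, in a Gibbs state at inverse temperature $\beta$, detailed balance makes $C_0(t-\ii\beta/2)$ real for real $t$. Appendix~\ref{app:kms} shows that the correlator (\ref{eq:C}) violates this for every real $\beta$. No adjustment of an effective temperature can therefore reproduce the pair $G_0$, $K_0$.

\secl{Experimental feasibility.} Equations (\ref{eq:PF}) and (\ref{eq:FP}) can be tested with the pulse sequence of Ref.~\cite{Source}. The two quenches studied there, between $h=2J$ and $h=0.3J$, both have $\cos k_*=17/23$. After the quench into the ferromagnet, the late-time signal first reverses sign at $r=3$. After the opposite quench it oscillates at $(J/2)\sqrt{255/23}\approx1.66J$, while the gap is $1.5J$. Neither feature depends on the calibration of the fringe contrast. The corrections decay slowly, however, and we have not estimated the chain lengths or waiting times needed for a given accuracy.

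\secl{Discussion and conclusions.} We have obtained the exact leading term of the stationary Ramsey signal after any quench across the Ising critical point. The half-occupied mode controls it, through its energy in the paramagnet and its momentum in the ferromagnet. The proof uses only the properties of $\varphi$ listed below Eq.~(\ref{eq:phi}), so it applies to every reflection-symmetric GGE that shares them. Separations that grow with $t$, and fields that approach the critical point as $t\to\infty$, are not covered.

\onecolumngrid
\appendix

\section{Folding the chain into a rank-one impurity problem}
\label{app:fold}

Introduce the Majorana operators $w_{2j}=\sigma^x_j\prod_{l<j}\sigma^y_l$ and $w_{2j+1}=\ii w_{2j}\sigma^y_j$. Then $\sigma^y_j=-\ii w_{2j}w_{2j+1}$, $\sigma^x_j\sigma^x_{j+1}=-\ii w_{2j+1}w_{2j+2}$, and
\begin{equation}
H=\tfrac14\sum_{m,n}w_mM_{mn}w_n,\qquad M_{m,m+1}=-M_{m+1,m}=\ii\kappa_m ,
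\end{equation}
with $\kappa_m=g$ for even $m$ and $\kappa_m=1$ for odd $m$. Let $M_0$ be the same matrix at $g_0$. The state at time $t_1$ is Gaussian, with covariance $\langle ww^T\rangle=1+\ee^{-\ii Mt_1}\sgn(M_0)\ee^{\ii Mt_1}$. This converges strongly as $\ell\to\infty$, because $0$ is not in the spectrum of the infinite matrix $M_0$.

In momentum space $M$ and $M_0$ are $2\times2$ matrices. The part of $\sgn M_0(k)$ that anticommutes with $M(k)$ oscillates at frequency $2\epsilon_k$. It drops out as $t_1\to\infty$ by the Riemann--Lebesgue lemma. The covariance therefore tends entrywise to its GGE value $1+\varphi(M)$. Here $\varphi$ is extended as an odd function to $\Sigma=[-b,-a]\cup[a,b]$.

By reflection symmetry we may take $r\ge0$. With $H'=\sigma^x_0H\sigma^x_0=H+g\sigma^y_0$,
\begin{equation}
\sigma^x_0(t)\sigma^x_r=\ee^{\ii Ht}\ee^{-\ii H't}\,(-\ii)^rw_1w_2\cdots w_{2r}.
\label{eq:string}
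\end{equation}
By its Dyson series, this operator is entire in $t$ and is approximated in norm by local polynomials in the $w_m$, uniformly in $\ell$. Hence the limits in Eq.~(\ref{eq:C}) exist and equal the GGE average.

For $m\ge1$ define the fermions $c_m=\frac12[w_m+\ii(-1)^{m-1}w_{1-m}]$. Then $w_m=c_m+c_m^\dagger$ and $\sigma^y_0=2c_1^\dagger c_1-1$, and substitution gives
\begin{equation}
H=c^\dagger\hh c+g/2,\qquad H'=c^\dagger\hh'c-g/2,\qquad
\hh'=\hh+2g|1\rangle\langle1|=-\hh^T .
\end{equation}
The nonzero entries of $\hh$ are $\hh_{11}=-g$ and $\hh_{m,m+1}=-\hh_{m+1,m}=\ii\kappa_m$. The map $w\mapsto c$ intertwines $M$ and $\hh$. In the GGE we therefore have $\langle c_mc_l\rangle=0$ and $\langle c_l^\dagger c_m\rangle=n_{ml}$, where $n=n(\hh)$ and $n(\omega)=[1-\varphi(\omega)]/2$.

Set $R=b+1$, which exceeds $\|\hh\|=\|\hh'\|$. For $\Phi$ analytic and zero-free near the disk $|\omega|\le R$, define
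\begin{equation}
\tau[\Phi]=\det\big[1-n+n\,\Phi(\hh)\Phi(\hh')^{-1}\big].
\end{equation}
The difference $\Phi(\hh)-\Phi(\hh')$ is a contour integral of rank-one operators. Thus $\tau$ is a Fredholm determinant, continuous under uniform convergence of $\Phi$. We need it for
\begin{equation}
\Phi_t(\omega)=\ee^{\ii\omega t},\qquad
\Phi_{t,x,z}(\omega)=\ee^{\ii\omega t}\,\frac{1-\omega/z}{1+\omega/x},\qquad |x|,|z|>R .
\label{eq:Phi}
\end{equation}
The rational factor is the analogue of a Miwa shift in soliton theory \cite{Miwa}.

Let $U=\ee^{\ii\hh t}\ee^{-\ii\hh't}$, and let $\widehat U$ be its second quantization, so that $\ee^{\ii Ht}\ee^{-\ii H't}=\ee^{\ii gt}\widehat U$. The trace formula for Gaussian states \cite{Klich} reads $\langle\widehat U\rangle=\det(1-n+nU)$. Suppose this is nonzero. Replacing $U$ by $U(1+Y)$, with $Y$ of finite rank, multiplies it by $\det(1+NY)$, where $N=(1-n+nU)^{-1}nU$. Expansion in $Y$ shows that $\langle\widehat U\,\cdot\,\rangle/\langle\widehat U\rangle$ obeys Wick's theorem, with $c_l^\dagger c_m$ contracted to $N_{ml}$. Equation~(\ref{eq:string}) gives
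\begin{equation}
C_0(t)=\ee^{\ii gt}\tau[\Phi_t],\qquad
C_r(t)=C_0(t)\,\Pf_{2r}\big[\ii(N-N^T)\big],
\label{eq:Pf}
\end{equation}
where $\Pf_{2r}$ is the Pfaffian of the leading $2r\times2r$ block.

The same functional generates $N$. Put $f(z)=(z-\hh')^{-1}|1\rangle$, so that $f(x)^T=\langle1|(x+\hh)^{-1}$. For $\phi(\omega)=(\omega-z)/(\omega+x)$, direct multiplication gives $\phi(\hh')^{-1}\phi(\hh)=1+2g(x+z)f(z)f(x)^T$. Since $\phi(\hh)$ commutes with $n$,
\begin{equation}
X_t(x,z)\equiv\frac{\tau[\Phi_{t,x,z}]}{\tau[\Phi_t]}=1+2g(x+z)\,f(x)^TNf(z).
\label{eq:X}
\end{equation}

\section{A convergent series for the determinant}
\label{app:series}

\secl{Reduction to a scalar symbol.} Let $D(z)=1+2g\langle1|(\hh-z)^{-1}|1\rangle$. Let $\mathsf m$ be the same resolvent entry with $\hh_{11}$ set to zero. Then $D=(1+g\mathsf m)/(1-g\mathsf m)$, and the continued fraction closes as $1/\mathsf m=-z+1/(z+g^2\mathsf m)$. Eliminating $\mathsf m$ gives
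\begin{equation}
D(z)=\Big[\frac{(z-g)^2-1}{(z+g)^2-1}\Big]^{1/2},\qquad D(\infty)=1 .
\end{equation}
The boundary values $D_\pm(\omega)=D(\omega\pm\ii0)$ are opposite on $\Sigma$ and equal elsewhere. The spectral measure of $\hh$ at $|1\rangle$ has the density $\rho=(D_+-D_-)/(4\pi\ii g)$. Define
\begin{equation}
W=D_+-4\pi\ii g\,n\rho=
\begin{cases}\varphi D_+&\text{on }\Sigma,\\ D&\text{on }\mathbb R\setminus\Sigma.\end{cases}
\end{equation}

Take first a Blaschke product $\Phi=\prod_j(\omega-z_j)/(\omega-\bar z_j)$ with finitely many distinct zeros, where $\mathrm{Im}\,z_j>0$ and $|z_j|>R$. The functions $(\omega-\bar z_k)^{-1}$ span the model space $H^2\ominus\Phi H^2$, with $H^2$ the Hardy space of the upper half-plane. Their Gram matrix is $\mathcal G_{jk}=2\pi\ii/(z_j-\bar z_k)$. The reproducing kernel of this space is
\begin{equation}
\sum_{j,k}\frac{(\mathcal G^{-1})_{kj}}{(\omega-\bar z_k)(\omega'-z_j)}
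=\frac{\Phi(\omega)/\Phi(\omega')-1}{2\pi\ii(\omega-\omega')} .
\end{equation}
Multiply by $\omega-\omega'$, and substitute $\hh$ on the left for $\omega$ and $\hh'$ on the right for $\omega'$. Using $\langle1|(\hh'-z)^{-1}=\langle1|(\hh-z)^{-1}/D(z)$, we find
\begin{equation}
\Phi(\hh)\Phi(\hh')^{-1}-1=-4\pi\ii g\sum_{j,k}\frac{(\mathcal G^{-1})_{kj}}{D(z_j)}
(\hh-\bar z_k)^{-1}|1\rangle\langle1|(\hh-z_j)^{-1}.
\end{equation}
Thus $\tau[\Phi]$ is a finite determinant. By residues, $D(z_j)\mathcal G_{jk}=\int D_+\,d\omega/[(\omega-z_j)(\omega-\bar z_k)]$. Therefore
\begin{equation}
\tau[\Phi]=\frac{\det\mathcal T_\Phi(W)}{\prod_jD(z_j)},\qquad
\det\mathcal T_\Phi(W)=\frac1{\det\mathcal G}\det\Big[\int_{\mathbb R}\frac{W(\omega)\,d\omega}{(\omega-z_j)(\omega-\bar z_k)}\Big],
\label{eq:model}
\end{equation}
where $\mathcal T_\Phi(W)$ is the compression of multiplication by $W$ to the model space.

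\secl{Factorization.} For $z\notin[-b,b]$ put
\begin{equation}
\Lambda(z)=\frac1{2\pi\ii}\int_\Sigma\frac{\ln|\varphi(\omega)|}{\omega-z}\,d\omega,\qquad
F_\pm=\frac{\ee^{\pm\Lambda}}{(z^2-\omega_*^2)^{1/2}},\qquad W_\pm=F_\pm S_\pm,
\end{equation}
where
\begin{align}
g<1:\quad&S_+=[(z-b)(z+a)]^{1/2},&
S_-&=\frac{z^2-\omega_*^2}{[(z+b)(z-a)]^{1/2}},\notag\\
g>1:\quad&S_+=(z+\omega_*)\Big(\frac{z-b}{z+a}\Big)^{1/2},&
S_-&=(z-\omega_*)\Big(\frac{z-a}{z+b}\Big)^{1/2}.
\label{eq:S}
\end{align}
The branches are fixed by $F_\pm\sim1/z$ and $S_\pm\sim z$ at infinity. On the real axis, functions with the subscript $+$ or $-$ are evaluated from above or from below, respectively, unless stated otherwise. We have
\begin{equation}
W_+W_-=D\ \text{ off }[-b,b],\qquad W_-=1+\frac\nu z+O(z^{-2}),\qquad
\nu=\begin{cases}\ii\Gamma-g,&g<1,\\ \ii\Gamma-g-\omega_*,&g>1.\end{cases}
\label{eq:nu}
\end{equation}

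Extend $|\varphi|$ by $1$ outside $\Sigma$, and let $\chi(\omega)=(\omega^2+1)|\varphi(\omega)|/|\omega^2-\omega_*^2|$. This function is positive, and it is analytic except at the four band edges. It is Lipschitz there because $|\varphi|=1$ at the edges. The functions $(z\pm\ii)F_\pm$ are its Wiener--Hopf factors. By the Plemelj--Privalov theorem they are continuous, bounded and bounded away from zero in their closed half-planes. They also continue analytically across the open bands.

The two boundary values of $S_-$ are opposite on $(-b,a)$ and equal elsewhere. Together with $S_+S_-=(z^2-\omega_*^2)D$ and the sign of $\varphi$, this gives
\begin{equation}
W(\omega)=W_+(\omega+\ii0)\,W_-(\omega-\ii0).
\label{eq:WH}
\end{equation}

\secl{The series.} Let $\gamma_+$ consist of two arcs in the upper half-plane, each running from the left end of a band to its right end and vertical near both ends. We take them so close to the bands that $\varphi$ is analytic in between, with no zeros other than $\pm\omega_*$. Let $\gamma_-$ be their mirror image. Let $\mathcal Z_\pm$ be the set of zeros of $S_\pm$ among $\{\omega_*,-\omega_*\}$. Define the measures
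\begin{equation}
d\mu_\pm(u)=\sum_{u_0\in\mathcal Z_\mp}\frac{W_\pm(u_0)}{W_\mp'(u_0)}\,\delta_{u_0}(du)
+\frac{W_\pm(u)^2}{D(u)}\Big[\frac1{\varphi(u)}\mp1\Big]\frac{du}{2\pi\ii}\bigg|_{\gamma_\pm}.
\label{eq:mu}
\end{equation}

At each edge $e$ we have $|D|\asymp|z-e|^{p}$ with $p=\pm\frac12$. At $e=b,-a$ this power belongs to $W_+$, and $\varphi(e)=1$. At $e=a,-b$ it belongs to $W_-$, and $\varphi(e)=-1$. At distance $y$ from an edge, the densities of $(\mu_+,\mu_-)$ are therefore
\begin{equation}
\big(O(y^{1+p}),\,O(y^{-p})\big)\ \text{ at }e=b,-a,\qquad
\big(O(y^{-p}),\,O(y^{1+p})\big)\ \text{ at }e=a,-b .
\label{eq:edge}
\end{equation}
The supports of $\mu_+$ and $\mu_-$ meet only at the edges. It follows that
\begin{equation}
I[\Phi]=\iint\Big|\frac{\Phi(u)}{\Phi(v)}\Big|\frac{d|\mu_+|(u)\,d|\mu_-|(v)}{|u-v|^2}<\infty .
\end{equation}
Now set
\begin{equation}
\Delta[\Phi]=\sum_{m=0}^\infty\frac1{m!^2}\int
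\Big(\det_{m\times m}\frac1{u_i-v_j}\Big)^2
\prod_{i=1}^m\frac{\Phi(u_i)}{\Phi(v_i)}\,d\mu_+(u_i)\,d\mu_-(v_i).
\label{eq:Delta}
\end{equation}
With absolute values inside, the $m$th term is the squared Hilbert--Schmidt norm of the $m$th exterior power of an operator whose squared Hilbert--Schmidt norm is $I$. That term is at most $I^m/m!$, so the series converges and $|\Delta|\le\ee^I$.

\textbf{Proposition.} \textit{For all complex $t$ and all $|x|,|z|>R$,}
\begin{equation}
\tau[\Phi_{t,x,z}]=E\,\ee^{\ii\nu t}\,\frac{W_-(-x)}{W_-(z)}\,\Delta[\Phi_{t,x,z}],\qquad
E=\begin{cases}A\,\ee^{-\ii\pi/4},&g<1,\\ \frac12A\,\ee^{-\ii\pi/4-\ii\delta},&g>1.\end{cases}
\label{eq:exact}
\end{equation}

\textit{Proof.} We use Theorem 1.1 of Ref.~\cite{Bottcher}, transferred to the line by the Cayley transform. Let $V_+$ and $V_-$ be analytic and zero-free near the closed upper and lower half-planes, respectively, including infinity. Write $\ln V_\pm(z)=\int_0^\infty l_\pm(s)\ee^{\pm\ii zs}ds$. For a finite Blaschke product $\Phi$ the theorem states that
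\begin{equation}
\det\mathcal T_\Phi(V_+V_-)=\exp\Big(\int_0^\infty s\,l_+l_-\,ds\Big)
\prod_jV_+(z_j)V_-(\bar z_j)\,
\det\big(1-\Pi_+\Theta^{-1}\Pi_-\Theta\,\Pi_+\big).
\label{eq:BO}
\end{equation}
Here $\Theta=\Phi V_+/V_-$, $\Pi_+$ projects onto $H^2$, and $\Pi_-=1-\Pi_+$. We apply it to $V_\pm(z)=W_\pm(z\pm\ii\eta)$ with small $\eta>0$.

Let $\mathcal F$ be analytic near the closed upper half-plane for the upper signs, and near the closed lower half-plane for the lower signs. For a counterclockwise loop around $[-b,b]$,
\begin{equation}
\frac1{2\pi\ii}\oint\frac{\mathcal F}{W_\mp}\,du=\int\frac{\mathcal F}{W_\pm}\,d\mu_\pm .
\label{eq:loop}
\end{equation}
To see this for the upper signs, collapse the loop onto the axis, keeping it below the points of $\mathcal Z_-$. By Eqs.~(\ref{eq:nu}) and (\ref{eq:WH}), the values of $1/W_-$ below and above the axis are $W_+/W$ and $W_+/D_+$. They cancel in the gap, and on the bands they differ by $(W_+/D_+)(1/\varphi-1)$. Moving the path up to $\gamma_+$ collects the residues at $\mathcal Z_-$ and gives Eq.~(\ref{eq:loop}). The lower signs follow in the same way, using $W=-\varphi D_-$ on $\Sigma$.

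Write $\Pi_-\Theta\Pi_+$ and $\Pi_+\Theta^{-1}\Pi_-$ as Cauchy integrals, and close their contours around $[-b,b]+\ii\eta$ and $[-b,b]-\ii\eta$. By Eq.~(\ref{eq:loop}), for $\mathcal F\in H^2$,
\begin{equation}
(\Pi_+\Theta^{-1}\Pi_-\Theta\mathcal F)(z)=
-\iint\frac{\Phi(u+\ii\eta)}{\Phi(v-\ii\eta)}\,
\frac{\mathcal F(u+\ii\eta)\,d\mu^\eta_+(u)\,d\mu^\eta_-(v)}{(z-v+\ii\eta)(u-v+2\ii\eta)},\qquad
d\mu^\eta_\pm(u)=\frac{W_\pm(u\pm2\ii\eta)}{W_\pm(u)}\,d\mu_\pm(u).
\end{equation}
The Fredholm expansion and the Andr\'eief identity now turn the last determinant in Eq.~(\ref{eq:BO}) into the series (\ref{eq:Delta}), with measures $\mu^\eta_\pm$ and arguments $u+\ii\eta$, $v-\ii\eta$.

Next let $\eta\to0$. The ratio $d\mu^\eta_\pm/d\mu_\pm$ is bounded uniformly in $\eta$, except at an edge where $W_\pm$ vanishes, where it is $O(y^{-1/2})$. Suppose $u$ and $v$ are near the same edge. Let $y$ be the distance on the arc with density $O(y^{1+p})$, and $y'$ the distance on the other arc. The integrand of $I$ is then bounded, uniformly in $\eta$, by a constant times
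\begin{equation}
\frac{(yy')^{1/2}}{(y+y')^2}\quad(p=-\tfrac12),\qquad
\frac{y\,y'^{-1/2}}{(y+y')^2}\quad(p=\tfrac12).
\end{equation}
Both functions are integrable. Elsewhere $|u-v|$ is bounded below and the densities have integrable majorants. Each term of the series thus converges by dominated convergence, and the bound $I^m/m!$ lets us sum the limits to $\Delta[\Phi]$.

On the left of Eq.~(\ref{eq:BO}), $V_+V_-\to W$ almost everywhere, with a majorant proportional to $1+\sum_e|\omega-e|^{-1/2}$. The finite determinant therefore converges. Appendix~\ref{app:amp} shows that the exponential factor tends to $E$. With Eqs.~(\ref{eq:model}) and (\ref{eq:nu}) we obtain
\begin{equation}
\tau[\Phi]=E\,\Delta[\Phi]\prod_j\frac{W_-(\bar z_j)}{W_-(z_j)}
=E\,\Delta[\Phi]\exp\Big(\frac1{2\pi\ii}\oint_{|\omega|=R}\ln W_-\;d\ln\Phi\Big).
\end{equation}

The first and last expressions are continuous in $\Phi$ and unchanged when $\Phi$ is multiplied by a constant. Repeated zeros are thus allowed. For $t>0$, the Blaschke products $[(2m+\ii\omega t)/(2m-\ii\omega t)]^m$ converge to $\ee^{\ii\omega t}$ locally uniformly as $m\to\infty$. This proves Eq.~(\ref{eq:exact}) for $t>0$, $\mathrm{Im}\,z>0$ and $x=-\bar z$. Both sides are holomorphic in $(t,x,z)$, and they agree on an open part of a maximal totally real subspace. They therefore agree everywhere. \hfill$\square$

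\section{Amplitude and late-time limit}
\label{app:amp}

\secl{The constant $E$.} The derivative of $\ln\chi$ has bounded variation, so the Fourier transform of $\ln\chi$ is $O(s^{-2})$. For $s>0$ this transform equals $\lambda(s)+(\cos\omega_*s-\ee^{-s})/s$. Hence
\begin{equation}
s\lambda(s)=-\cos\omega_*s+O(1/s),
\end{equation}
and the integrals in Eq.~(\ref{eq:const}) converge and equal their Abel limits.

Now let $l_\pm$ refer to $W_\pm$, so that the exponent in Eq.~(\ref{eq:BO}) is $\int_0^\infty s\,l_+l_-\ee^{-2\eta s}ds$. In the respective half-planes, $\pm\Lambda(z)=\int_0^\infty\lambda(s)\ee^{\pm\ii zs}ds$. A product $\prod_j(z-x_j)^{\alpha_j}$ with real $x_j$ and $\sum_j\alpha_j=0$ contributes $-\sum_j\alpha_j\ee^{\mp\ii x_js}$ to $sl_\pm$. Put $\psi_\pm(s)=(\ee^{-\ii bs}\pm\ee^{\ii as})/2$. Then Eq.~(\ref{eq:S}) gives
\begin{equation}
sl_\pm=\begin{cases}s\lambda\pm(\cos\omega_*s-\psi_+),&g<1,\\
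s\lambda-\ii\sin\omega_*s\mp\psi_-,&g>1,\end{cases}
\end{equation}
and so
\begin{equation}
s^2l_+l_-=s^2\lambda^2-\sin^2\omega_*s+
\begin{cases}-\cos2\omega_*s+2\psi_+\cos\omega_*s-\psi_+^2,&g<1,\\
-2\ii s\lambda\sin\omega_*s-\psi_-^2,&g>1.\end{cases}
\end{equation}
The first two terms produce $\ln Z$, and the term linear in $\lambda$ produces $-\ii\delta$. The rest is evaluated by Frullani's formula: for real $x_j\neq0$ and $\sum_j\alpha_j=0$,
\begin{equation}
\lim_{\eta\to0}\int_0^\infty\sum_j\alpha_j\ee^{-\ii x_js-2\eta s}\frac{ds}s
=-\sum_j\alpha_j\Big(\ln|x_j|+\frac{\ii\pi}2\sgn\,x_j\Big).
\end{equation}
Because $a<\omega_*<b$, we find $\sum_j\alpha_j\,\sgn\,x_j=\frac12$ in both cases. This is the origin of the phase $-\pi/4$. The result is
\begin{equation}
E=Z\ee^{-\ii\pi/4}\,\frac{2\omega_*(4ab)^{1/4}(b-a)^{1/2}}{[(b^2-\omega_*^2)(\omega_*^2-a^2)]^{1/2}}\quad(g<1),\qquad
E=Z\ee^{-\ii\pi/4-\ii\delta}\,\frac{(4ab)^{1/4}}{(b-a)^{1/2}}\quad(g>1).
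\end{equation}
We have $ab=|1-g^2|$, $b-a=2\min(1,g)$ and $(b^2-\omega_*^2)(\omega_*^2-a^2)=4g^2\sin^2k_*$. These give the values in Eq.~(\ref{eq:exact}).

\secl{The band edges.} Let $t$ lie in a fixed horizontal strip, with $T=\mathrm{Re}\,t\to\infty$, and let $|x|,|z|\ge2R$. For $\Phi=\Phi_{t,x,z}$ we have $|\Phi(u)/\Phi(v)|=O(\ee^{-T\,\mathrm{Im}(u-v)})$ uniformly. By Eq.~(\ref{eq:edge}), each integral over an arc is $O(T^{-1/2})$ as long as $u$ and $v$ stay apart. When both are near the same edge, their contribution to $I$ is at most a constant times
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{y^{1+p}\,y'^{-p}}{(y+y')^2}\,\ee^{-T(y+y')}\,dy\,dy'=O(T^{-1}).
\end{equation}
Multiply the arc parts of both measures by a parameter $\theta$. Then $I=O(1+|\theta|T^{-1/2}+|\theta|^2T^{-1})$. The series $\Delta$ is entire in $\theta$, and it is bounded for $|\theta|\le T^{1/2}$ uniformly in $T$. Cauchy's estimates give, at $\theta=1$,
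\begin{equation}
\Delta=\Delta^{(0)}+\Delta^{(1)}+O(T^{-1}),\qquad\Delta^{(1)}=O(T^{-1/2}),
\label{eq:expand}
\end{equation}
where $\Delta^{(j)}$ collects the terms with exactly $j$ variables on arcs.

\secl{The zeros.} For $g<1$ the measure $\mu_-$ has no atoms, so $\Delta^{(0)}=1$.

For $g>1$ there is one atom at $u=\omega_*$ and one at $v=-\omega_*$. The square roots in $S_+(z)$ and $S_-(-z)$ are reciprocal, and $F_-(-z)=-F_+(z)$. The product of the two weights in Eq.~(\ref{eq:mu}) is therefore $-(2\omega_*)^2[F_+(\omega_*)/F_-(\omega_*)]^2$. From the definition of $F_\pm$,
\begin{equation}
\lim_{\eta\to0}\frac{F_+(\omega_*+\ii\eta)}{F_-(\omega_*-\ii\eta)}=-\ii\,\ee^{\ii\delta},
\qquad\text{so that}\qquad
\Delta^{(0)}=1+\ee^{2\ii\delta}\,\frac{\Phi(\omega_*)}{\Phi(-\omega_*)} .
\label{eq:atoms}
\end{equation}
Letting $x,z\to\infty$ in Eq.~(\ref{eq:exact}) and using Eqs.~(\ref{eq:Pf}) and (\ref{eq:nu}) proves the theorem for $r=0$. The estimate is uniform in any fixed horizontal strip.

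\section{Dependence on the distance between the spins}
\label{app:dist}

The components of $f(z)$ are analytic at infinity, with
\begin{equation}
f_{2j+1}(z)\sim(-g)^jz^{-2j-1},\qquad f_{2j+2}(z)\sim-\ii(-g)^jz^{-2j-2}\qquad(j\ge0).
\label{eq:lead}
\end{equation}
By Eq.~(\ref{eq:X}), each entry of $N$ is thus a fixed finite combination of Taylor coefficients of $(X_t-1)/(x+z)$ in $1/x$ and $1/z$. By Cauchy's formula on $|x|=2R$, $|z|=3R$, an error $O(T^{-1/2})$ in $X_t$ gives an error of the same order in each entry.

We first evaluate the Pfaffian of $P=\ii(N-N^T)$ when $X_t$ is replaced by $X(x,z)=W_-(-x)/W_-(z)$. In that case
\begin{equation}
f(x)^TPf(z)=\frac{\ii\,[Q(x)-Q(z)]}{2g(x+z)W_-(x)W_-(z)},\qquad Q(z)=W_-(z)W_-(-z).
\label{eq:P}
\end{equation}
Since $\Lambda$ is odd, it cancels from $Q$. Define $\zeta\sim-g/z^2$ by $z^2=1+g^2-g(\zeta+1/\zeta)$, and define $\xi$ from $x$ in the same way. Then Eq.~(\ref{eq:S}) gives
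\begin{equation}
Q(z)=\frac{1-2q\zeta+\zeta^2}{1-\zeta^2},\qquad
q=\begin{cases}\cos k_*,&g<1,\\1,&g>1.\end{cases}
\end{equation}
Using $x^2-z^2=g(\xi-\zeta)(1-\xi\zeta)/(\xi\zeta)$, we can rewrite Eq.~(\ref{eq:P}) as
\begin{equation}
f(x)^TPf(z)=-\ii\,\frac{x-z}{x^2z^2}\,\vartheta(x)\vartheta(z)\sum_{j,l\ge0}B_{jl}\xi^j\zeta^l,\qquad
\sum_{j,l\ge0}B_{jl}\xi^j\zeta^l=\frac{q(1+\xi\zeta)-\xi-\zeta}{1-\xi\zeta},
\label{eq:B}
\end{equation}
where $\vartheta(z)=-z^2\zeta/[g(1-\zeta^2)W_-(z)]=1+O(1/z)$.

The functions $\tilde f_{2j+1}=\vartheta\zeta^j/z$ and $\tilde f_{2j+2}=-\ii\vartheta\zeta^j/z^2$ have the same leading terms as in Eq.~(\ref{eq:lead}). The change of basis from $f$ to $\tilde f$ is therefore triangular with unit diagonal, and it preserves every leading Pfaffian. In the new basis, Eq.~(\ref{eq:B}) gives $\tilde P_{2j+1,2l+2}=B_{jl}$, while entries with indices of equal parity vanish. The matrix $B$ is tridiagonal, with diagonal $(q,2q,2q,\dots)$ and off-diagonal entries $-1$. Its leading minors obey the Chebyshev recurrence, so
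\begin{equation}
\Pf_{2r}P=\det(B_{jl})_{0\le j,l<r}=\cos(r\arccos q).
\label{eq:cheb}
\end{equation}
For $g<1$, Eqs.~(\ref{eq:exact}) and (\ref{eq:expand}) give $X_t=X+O(T^{-1/2})$. Equations~(\ref{eq:Pf}) and (\ref{eq:cheb}) then prove Eq.~(\ref{eq:PF}).

For $g>1$, remove from the strip small disjoint disks of fixed radius around the zeros of $\cos(\omega_*t+\delta)$. Outside them, $C_0(t)\ne0$ for large $T$, and $\alpha_t=[1+\ee^{2\ii(\omega_*t+\delta)}]^{-1}$ is bounded. Equation~(\ref{eq:atoms}) gives
\begin{equation}
X_t=\alpha_tX+(1-\alpha_t)X'+O(T^{-1/2}),\qquad
X'=X\,\frac{(x-\omega_*)(z-\omega_*)}{(x+\omega_*)(z+\omega_*)} .
\end{equation}
The function $X'$ is obtained from $X$ by multiplying $W_-$ by $(z+\omega_*)/(z-\omega_*)$. This leaves $Q$ unchanged, so the corresponding matrix $P'$ also has $\Pf_{2r}P'=1$. Moreover,
\begin{equation}
\frac{X-X'}{x+z}=2\omega_*\,\frac{W_-(-x)}{x+\omega_*}\,\frac1{(z+\omega_*)W_-(z)}
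\end{equation}
is a function of $x$ times a function of $z$. Hence $P-P'$ has rank at most two, and $\Pf_{2r}[\alpha P+(1-\alpha)P']$ is affine in $\alpha$. It equals $1$ at $\alpha=0$ and $\alpha=1$, and therefore for all $\alpha$. This proves Eq.~(\ref{eq:FP}) outside the disks. The function $\ee^{\Gamma t}C_r(t)-A\ee^{-\ii\pi/4}\cos(\omega_*t+\delta)$ is entire, so the maximum principle extends the bound into the disks. This completes the proof of the theorem. \hfill$\square$

\section{Failure of detailed balance at every temperature}
\label{app:kms}

In a Gibbs state, $C_0(t-\ii\beta/2)$ is a positive multiple of $\mathrm{Tr}[\ee^{-\beta H/2}\sigma^x_0(t)\ee^{-\beta H/2}\sigma^x_0]$, which is real for real $t$. Suppose that the GGE correlator had this property for some real $\beta$.

For $g>1$, apply Eq.~(\ref{eq:FP}) on the line $\mathrm{Im}\,t=-\beta/2$. Reality requires the coefficients of $\ee^{\pm\ii\omega_*t}$ to have equal moduli, which forces $\beta=0$. The factor $\ee^{-\ii\pi/4}$ then gives a contradiction.

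For $g<1$ we use the first correction in Eq.~(\ref{eq:expand}). The density of $\mu_-$ is asymptotic to a nonzero multiple of $y^{-1/2}$ at the edges $b$ and $-a$. It is $O(y^{1/2})$ at the other two edges. Hence
\begin{equation}
\Delta^{(1)}=\sum_{u=\pm\omega_*}\mu_+(\{u\})\int\frac{\ee^{\ii(u-v)t}}{(u-v)^2}\,d\mu_-(v)
=T^{-1/2}\sum_{u=\pm\omega_*}\ \sum_{e=b,-a}d_{u,e}\,\ee^{\ii(u-e)t}+o(T^{-1/2}),
\end{equation}
with all $d_{u,e}\neq0$. On the line $\mathrm{Im}\,t=-\beta/2$, reality at leading order makes $E\ee^{\ii\beta\Gamma/2}$ real. At the next order it makes the trigonometric polynomial in $T$ real, so its frequencies must be symmetric about zero. But the frequency $-(b+\omega_*)$ occurs exactly once, and $b+\omega_*$ does not occur. This is again a contradiction. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Knap} M. Knap, A. Kantian, T. Giamarchi, I. Bloch, M. D. Lukin, and E. Demler, Phys. Rev. Lett. \textbf{111}, 147205 (2013).
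\bibitem{Source} M. Arzamasovs, M. Liu, Y. Zhang, R. Tian, Z. Li, S. Li, and B. Liu, \textit{Many-body interferometry of one-dimensional integrable systems}, arXiv:2412.15719.
\bibitem{SY} S. Sachdev and A. P. Young, Phys. Rev. Lett. \textbf{78}, 2220 (1997).
\bibitem{RI} H. Rieger and F. Igl\'oi, Phys. Rev. B \textbf{84}, 165117 (2011).
\bibitem{EEF} F. H. L. Essler, S. Evangelisti, and M. Fagotti, Phys. Rev. Lett. \textbf{109}, 247206 (2012).
\bibitem{GFE} E. Granet, M. Fagotti, and F. H. L. Essler, SciPost Phys. \textbf{9}, 033 (2020).
\bibitem{CDDK} I. Cs\'ep\'anyi, G. Del Vecchio Del Vecchio, B. Doyon, and M. Kormos, arXiv:2602.00794.
\bibitem{DZ} P. Deift and X. Zhou, in \textit{Singular Limits of Dispersive Waves} (Plenum, New York, 1994).
\bibitem{Hout} N. Hout, K. Miyahara, D. Newland, and M. Yattselev, arXiv:2606.24830.
\bibitem{GKM} F. G\"ohmann, K. K. Kozlowski, and M. D. Minin, arXiv:2608.16727.
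\bibitem{Gamayun} O. Gamayun, arXiv:2610.18750.
\bibitem{BMD} E. Barouch, B. M. McCoy, and M. Dresden, Phys. Rev. A \textbf{2}, 1075 (1970).
\bibitem{CEF2} P. Calabrese, F. H. L. Essler, and M. Fagotti, J. Stat. Mech. (2012) P07022.
\bibitem{ND} P. Nozi\`eres and C. T. De Dominicis, Phys. Rev. \textbf{178}, 1097 (1969).
\bibitem{BC} E. L. Basor and Y. Chen, \textit{The X-ray problem revisited}, arXiv:math-ph/0302032.
\bibitem{Bottcher} A. B\"ottcher, Integral Equations Operator Theory \textbf{78}, 407 (2014), arXiv:1307.0329.
\bibitem{GC} J. S. Geronimo and K. M. Case, J. Math. Phys. \textbf{20}, 299 (1979).
\bibitem{BO} A. Borodin and A. Okounkov, Integral Equations Operator Theory \textbf{37}, 386 (2000).
\bibitem{Heyl} M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. \textbf{110}, 135704 (2013).
\bibitem{CEF1} P. Calabrese, F. H. L. Essler, and M. Fagotti, J. Stat. Mech. (2012) P07016.
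\bibitem{Miwa} T. Miwa, Proc. Japan Acad. Ser. A \textbf{58}, 9 (1982).
\bibitem{Klich} I. Klich, arXiv:cond-mat/0209642.
\end{thebibliography}

\end{document}
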